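\documentclass[10pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\CHW}{\widetilde{\CH}{}}
\newcommand{\KM}{\mathbf K^{\mathrm M}}
\newcommand{\KMW}{\mathbf K^{\mathrm{MW}}}
\newcommand{\pia}{\boldsymbol\pi^{\A^1}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{problem}{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
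\numberwithin{equation}{section}

\title[Efficient generation via two-frames]{Efficient generation of projective modules:\\ a short proof via two-frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be the coordinate ring of a smooth affine variety of $\A^1$-cohomological dimension at most $d\geq 3$ over a perfect field. Asok, Opie, Shin and Syed showed that a projective $R$-module of rank $r\geq 2$ has $r+d-1$ generators exactly when one class vanishes: a Segre class if $d$ is even, and the Euler class of a complementary module if $d$ is odd. We give a short proof. The even case comes from an identity between matrices with two columns, and the odd case from a cup product over the projective line. The only non-stable homotopy sheaf whose value we need is Morel's $\pia_{d-1}(\A^d\setminus 0)$.
\end{abstract}

\maketitle

\section{Introduction}

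Let $R$ be a commutative Noetherian ring of dimension $d$, and let $M$ be a projective $R$-module of rank $r$. By the theorem of Forster and Swan \cite{Fo,Sw}, $r+d$ elements suffice to generate $M$. It is natural to ask when one of them can be spared.

\begin{problem}\label{problem}
Find an invariant of $M$ that decides whether $M$ is generated by $r+d-1$ elements.
\end{problem}

For smooth affine algebras over an algebraically closed field, M.\,P.~Murthy showed that the top Segre class is such an invariant \cite{Mu}. Over an arbitrary perfect field, the problem was solved by A.~Asok, M.~Opie, B.~Shin and T.~Syed \cite[\S3.4]{AOSS}. Their answer depends on the parity of $d$, and our purpose is to give a simpler proof of it.

\begin{thmx}[Asok--Opie--Shin--Syed; cf.\ Theorem~\ref{thm:main}]\label{thm:A}
Let $k$ be a perfect field, let $d\geq 3$, and let $X=\Spec R$ be a smooth affine $k$-variety of $\A^1$-cohomological dimension at most $d$. For each projective $R$-module $M$ of rank $r\geq 2$ there is a module $Q$ with $M\oplus Q\cong R^{r+d}$. For any such $Q$, the module $M$ is generated by $r+d-1$ elements if and only if
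\begin{itemize}
\item the Segre class $s_d(M)\in\CH^d(X)$ is zero, when $d$ is even;
\item the Euler class $e(Q)\in\CHW^d(X,\det M)$ is zero, when $d$ is odd.
\end{itemize}
In particular, the last condition does not depend on $Q$.
\end{thmx}

The proof in \cite{AOSS} compares the Moore--Postnikov towers of three maps between Grassmannians and classifying spaces, and determines the first nonzero homotopy sheaf of the Stiefel variety $\GL_{r+d-1}/\GL_{d-1}$. Cellularity estimates from \cite{ABH} reduce this to the calculation of a connecting map $\KMW_{d+1}\to\KMW_d$, which is \cite[Lemma 3.5]{AF14}. The calculations of \cite{AF14} draw in turn on the comparison of two definitions of the Euler class in \cite{AF16}.

We use none of these steps. By cancellation, $M$ has $r+d-1$ generators exactly when $Q\oplus R$ has a \emph{two-frame}, that is, a pair of sections that are linearly independent at every point. In each parity one implication is then immediate, and the other follows from a direct observation.
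\begin{itemize}
\item For $d$ even, rescale two rows and both columns of a $(d+1)\times 2$ matrix. This shows that the obstruction to a two-frame depends only on the image of $e(Q)$ in the Chow group.
\item For $d$ odd, view a two-frame as a nowhere vanishing section of $Q(1)\oplus\OO(1)$ on $X\times\PP^1$. A cup product must then vanish, and this product determines $e(Q)$ because $\OO(d+1)$ is a square.
\end{itemize}
Both arguments work in every characteristic.

\subsection{Related literature}
Both observations have topological models. The first adapts the relation between sign changes of rows and of columns on a real Stiefel manifold; see James \cite[Chapter 1]{James}. The second adapts the familiar passage from a frame to a single section over a projective space, which belongs to the circle of ideas of Stiefel \cite{Stiefel} and Hopf \cite{Hopf}; see also Crabb \cite{Crabb}.

The translation of Problem~\ref{problem} into a splitting problem for a complement is standard, and appears for instance at the start of \cite[\S3]{AOSS}. The closest algebraic precedent for the even case is due to Bhatwadekar and Sridharan \cite[\S6]{BS}: over a Noetherian $\mathbb Q$-algebra of even dimension $d$, a rank $d$ projective module with trivial determinant has zero weak Euler class exactly when it is stably isomorphic to a module with a unimodular element. Liu and Yang \cite{LY} have recently extended the calculations of \cite{AF14,AOSS} to higher homotopy sheaves, with applications to $r+d-3$ generators. We do not treat such further reductions, nor the symplectic results of \cite{AOSS}.

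\subsection{Paper outline}
Section~\ref{sec:frames} proves the two observations, with no hypothesis on dimension. Section~\ref{sec:generation} gives the cancellation argument and deduces Theorem~\ref{thm:A}.

\subsection{Preliminaries and conventions}\label{subsec:prelims}
Throughout, $k$ is a perfect field, schemes are smooth over $k$, and varieties are connected. Cohomology is taken in the Nisnevich topology. Fibers and connectivity are meant in the sense of $\A^1$-homotopy theory. Projective modules are finitely generated and are identified with vector bundles. We use the following foundational facts.

\begin{enumerate}
\item\label{it:kmw} \emph{Milnor--Witt $K$-theory} \cite[\S\S3.1--3.2]{Morel}. For a unit $u$ put $\qf u=1+\eta[u]$. These elements are central and multiplicative in $u$, and
\[ [uv]=[u]+\qf u[v],\qquad \qf{u^2}=1. \]
For a field $F$ and $n\geq1$, the symbols $[u_1]\cdots[u_n]$ generate $\KMW_n(F)$. There is an epimorphism of sheaves $\KMW_n\to\KM_n$, whose kernel on $F$ is $\eta\KMW_{n+1}(F)$. One has $H^n(X,\KM_n)=\CH^n(X)$ \cite[\S6]{Rost}.

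\item\label{it:twist} \emph{Coefficient sheaves} \cite[Chapters 2, 5 and 6]{Morel}. The sheaves $\KMW_n$, $\KM_n$ and $\pia_i$ ($i\geq2$) are strictly $\A^1$-invariant. The sections of such a sheaf $\mathbf A$ over a variety inject into its sections over the function field. If $\Gm$ acts on $\mathbf A$ and $L$ is a line bundle, put $\mathbf A(L)=\mathbf A\otimes_{\mathbb Z[\Gm]}\mathbb Z[L^\times]$; its cohomology is again $\A^1$-invariant. On $\KMW_n$ a unit $u$ acts by $\qf u$. Hence tensoring with the square of any local generator of a line bundle $N$ defines a canonical isomorphism
\begin{equation}\label{eq:square}
\KMW_n(L)\cong\KMW_n(L\otimes N^{\otimes2}).
\end{equation}
We write $\CHW^n(X,L)=H^n(X,\KMW_n(L))$, which is thus unchanged if $L$ is replaced by its dual.

\item\label{it:contraction} \emph{Contraction.} If $t$ is the coordinate on $\Gm$, then $(a,b)\mapsto a+b\cdot[t]$ is an isomorphism
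\begin{equation}\label{eq:contraction}
H^i(X,\KMW_{n+1}(L))\oplus H^i(X,\KMW_n(L))\cong H^i(X\times\Gm,\KMW_{n+1}(L)).
\end{equation}
This is the formula $(\KMW_{n+1})_{-1}=\KMW_n$ together with the vanishing of higher direct images along $X\times\Gm\to X$ \cite[Chapter 3 and Theorem 6.13]{Morel}. Both are local on $X$, so the twist is harmless.

\item\label{it:bgl} \emph{Classifying spaces} \cite[Chapter 8]{Morel}, \cite{AHW1,AHW2}. For $X$ affine, $[X,\BGL_n]$ is the set of isomorphism classes of rank $n$ bundles. The fiber of $\BGL_m\to\BGL_n$ is $\GL_n/\GL_m$. Taking the last $n-m$ columns identifies it, up to $\A^1$-equivalence, with the variety of $n\times(n-m)$ matrices of maximal rank.

\item\label{it:sphere} \emph{Spheres.} For $n\geq3$ the space $\A^n\setminus0$ is $(n-2)$-connected, and $\pia_{n-1}(\A^n\setminus0)=\KMW_n$ \cite[Theorem 6.40]{Morel}. Multiplying one coordinate by a unit $u$ acts on this sheaf by $\qf u$. Indeed, under $\A^n\setminus 0\simeq S^{n-1}\wedge\Gm^{\wedge n}$ it replaces one factor $[x]$ of a symbol by $[ux]-[u]=\qf u[x]$.

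\item\label{it:obstruction} \emph{Obstruction theory} \cite[Appendix B]{Morel}, \cite[\S6.1]{AF15}. Suppose that the fiber $\mathcal F$ of $f\colon\BGL_m\to\BGL_n$ is $(q-1)$-connected, with $q\geq2$. The successive obstructions to lifting a rank $n$ bundle $E$ on $X$ along $f$ lie in $H^{i+1}(X,\pia_i(\mathcal F)(\det E))$ for $i\geq q$. The primary one ($i=q$) is natural in $X$ and in $f$. If $H^{i}(X,\pia_i(\mathcal F)(\det E))=0$ for all $i\geq q$, then any two lifts are homotopic.

\item\label{it:euler} \emph{Characteristic classes.} As in \cite{AOSS}, the total Segre class is the inverse of the total Chern class, and the Euler class $e(E)\in\CHW^n(X,\det E)$ of a bundle of rank $n\geq3$ is the primary obstruction for $\BGL_{n-1}\to\BGL_n$ \cite[\S8.2]{Morel}. It is zero if $E$ has a nowhere vanishing section. Here $X$ need not be affine, since such a section splits off over an affine space bundle on $X$.

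\item\label{it:cd} \emph{Dimension.} We say that $X$ has $\A^1$-cohomological dimension at most $d$ if $H^i(X,\mathbf A(L))=0$ for all $i>d$ and all $\mathbf A$ and $L$ as in~(\ref{it:twist}). This holds if $\dim X\leq d$.
\end{enumerate}

\begin{remark}
The definition of cohomological dimension in \cite[\S1.3]{AOSS} does not mention twists. However, the proof there applies it to sheaves twisted by $\det M$ in order to discard the higher obstructions \cite[\S3.1]{AOSS}. Item~(\ref{it:cd}) records the hypothesis in the sense in which it is used there. We likewise need twists only by $\det M$ and its dual.
\end{remark}

\section{Two-frames and Euler classes}\label{sec:frames}

In this section $X$ is any smooth variety and $Q$ is a vector bundle of rank $d\geq3$ on $X$. We relate two-frames in $Q\oplus\OO$ to the class $c_d(Q)$ for even $d$ in Section~\ref{subsec:even}, and to the class $e(Q)$ for odd $d$ in Section~\ref{subsec:odd}.

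\subsection{Even rank: rescaling rows and columns}\label{subsec:even}
Let $V$ be the variety of $(d+1)\times2$ matrices of rank $2$. By item~(\ref{it:bgl}), the maps $\BGL_{d-1}\to\BGL_d\to\BGL_{d+1}$ give a fiber sequence of fibers
\[
\A^d\setminus0\xrightarrow{\ j\ }V\longrightarrow\A^{d+1}\setminus0,
\qquad j(v)=\begin{pmatrix}v&0\\0&1\end{pmatrix},
\]
where $v$ is written as a column. In particular $V$ is $(d-2)$-connected.

\begin{lemma}\label{lem:rescale}
If $d$ is even, then $j_*\colon\KMW_d\to\pia_{d-1}(V)$ factors through $\KM_d$.
\end{lemma}

\begin{proof}
For a unit $u$ on a smooth scheme $U$ we have
\begin{equation}\label{eq:identity}
\diag(u^{-1},1,\dots,1,u)\cdot j(v_1,v_2,\dots,v_d)\cdot\diag(u,u^{-1})=j(v_1,uv_2,\dots,uv_d).
\end{equation}
Both diagonal matrices are products of elementary matrices, so their action on $V$ is $\A^1$-homotopic over $U$ to the identity. Base points can be ignored, as $V$ and $\A^d\setminus 0$ are simply connected. By item~(\ref{it:sphere}), the identity~\eqref{eq:identity} therefore gives
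\[ j_*=j_*\circ\qf u^{d-1}=j_*\circ\qf u \]
over $U$, the second equality because $d-1$ is odd.

Over a function field, the kernel of $\KMW_d\to\KM_d$ is generated by the elements
\[ \eta[u][u_1]\cdots[u_d]=(\qf u-1)[u_1]\cdots[u_d], \]
and we have just seen that $j_*$ kills them. Sections of $\pia_{d-1}(V)$ are detected on function fields, so $j_*$ kills the kernel sheaf.
\end{proof}

\begin{proposition}\label{prop:even}
If $d$ is even and $c_d(Q)=0$, then the primary obstruction to lifting $Q\oplus\OO$ along $\BGL_{d-1}\to\BGL_{d+1}$ is zero.
\end{proposition}

\begin{proof}
By naturality, $j_*$ is $\Gm$-equivariant and the obstruction is $j_*e(Q)$. The epimorphism $\KMW_d\to\KM_d$ is equivariant for the trivial action on $\KM_d$, so the factorization in Lemma~\ref{lem:rescale} can be twisted by $\det Q$. It thus suffices to show that the image $\bar e$ of $e(Q)$ in $H^d(X,\KM_d)=\CH^d(X)$ is zero.

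Let $Q^\circ$ be the complement of the zero section in $Q$. The pullback of $Q$ to $Q^\circ$ has a nowhere vanishing section, so $\bar e$ dies on $Q^\circ$. The localization sequence \cite[\S\S1.8 and 3.3]{Fulton}
\[ \mathbb Z=\CH^0(X)\xrightarrow{\ c_d(Q)\ }\CH^d(X)\longrightarrow\CH^d(Q^\circ) \]
shows that $\bar e$ is a multiple of $c_d(Q)=0$.
\end{proof}

\subsection{Odd rank: a cup product over the projective line}\label{subsec:odd}

\begin{proposition}\label{prop:odd}
If $d$ is odd and $Q\oplus\OO$ has a two-frame, then $e(Q)=0$.
\end{proposition}

\begin{proof}
Let $x_0,x_1$ be homogeneous coordinates on $\PP^1$, and put $t=x_1/x_0$ and $L=\det Q$. Cover $Y=X\times\PP^1$ by the two open sets $Y_i=\{x_i\neq0\}\cong X\times\A^1$, which meet in $X\times\Gm$. Write $\partial$ for the Mayer--Vietoris boundary of this cover, and set
\[ \theta=\partial([t]\otimes x_0)\in H^1(Y,\KMW_1(\OO(1))). \]

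If $(w_0,w_1)$ is a two-frame of $Q\oplus\OO$, then $x_0w_0+x_1w_1$ is a nowhere vanishing section $(\sigma,\tau)$ of $Q(1)\oplus\OO(1)$ on $Y$. The class $e(Q(1))$ vanishes on $\{\sigma\neq0\}$. The class $\theta$ vanishes on $\{\tau\neq0\}$: there $u_i=x_i/\tau$ is a unit over $Y_i$, and $u_1=u_0t$ gives
\[ [t]\otimes x_0=\qf{u_0}[t]\otimes\tau=[u_1]\otimes\tau-[u_0]\otimes\tau. \]
So the two classes lift to cohomology with supports in the disjoint closed sets $\{\sigma=0\}$ and $\{\tau=0\}$, and their product is zero.

Over $Y_0$, trivialize $\OO(1)$ by $x_0$. This identifies $e(Q(1))$ with the pullback of $e(Q)$. Since $\partial$ commutes up to sign with multiplication by classes on $Y$, we obtain
\[ 0=e(Q(1))\cdot\theta=\pm\,\partial\bigl(e(Q)\cdot[t]\bigr)\quad\text{in }H^{d+1}\bigl(Y,\KMW_{d+1}(L\otimes\OO(d+1))\bigr). \]
As $d+1$ is even, \eqref{eq:square} identifies the coefficient sheaf with $\KMW_{d+1}(L)$ on all of $Y$, compatibly with our trivialization over $Y_0$. With these coefficients every class on $Y_0$ or $Y_1$ is pulled back from $X$, by $\A^1$-invariance. Exactness of the Mayer--Vietoris sequence now shows that $e(Q)\cdot[t]$ is pulled back from $X$. By \eqref{eq:contraction}, this forces $e(Q)=0$.
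\end{proof}

\section{Cancellation and efficient generation}\label{sec:generation}

From now on $X=\Spec R$ is a smooth affine variety of $\A^1$-cohomological dimension at most $d\geq3$, and $M$ is a projective $R$-module of rank $r\geq2$. Section~\ref{subsec:reduction} restates Problem~\ref{problem} in terms of two-frames, and Section~\ref{subsec:conclusion} completes the proof.

\subsection{From generators to two-frames}\label{subsec:reduction}
We first recall the cohomological form of Serre's splitting theorem and Bass's cancellation theorem.

\begin{lemma}\label{lem:stable}
Let $P$ be a projective $R$-module of rank $n>d$. Then $P$ has a free summand of rank one, and every projective module stably isomorphic to $P$ is isomorphic to $P$.
\end{lemma}

\begin{proof}
Apply item~(\ref{it:obstruction}). The fiber of $\BGL_{n-1}\to\BGL_n$ is $(n-2)$-connected, so the obstructions to lifting $P$ lie in cohomological degrees at least $n>d$ and vanish. The fiber of $\BGL_n\to\BGL_{n+1}$ is $(n-1)$-connected, so for the same reason any two lifts of $P\oplus R$ are homotopic. Thus $P\oplus R\cong P'\oplus R$ implies $P\cong P'$, and free summands can be cancelled one at a time.
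\end{proof}

\begin{lemma}\label{lem:reduction}
There is a module $Q$ with $M\oplus Q\cong R^{r+d}$. For any such $Q$, the module $M$ is generated by $r+d-1$ elements if and only if
\begin{equation}\label{eq:frame}
Q\oplus R\cong Q'\oplus R^2\quad\text{for some projective module $Q'$ of rank $d-1$.}
\end{equation}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:stable} at each step. Choose $N$ of rank at least $d$ with $M\oplus N$ free, and write $N\cong Q\oplus R^m$ with $Q$ of rank $d$. Then $M\oplus Q$ is stably free of rank $r+d>d$, hence free.

Now let $Q$ be any module with $M\oplus Q\cong R^{r+d}$. If $M$ has $r+d-1$ generators, then $M\oplus Q'\cong R^{r+d-1}$ for some $Q'$. The modules $Q\oplus R$ and $Q'\oplus R^2$ are stably isomorphic of rank $d+1$, hence isomorphic. Conversely, if \eqref{eq:frame} holds, then $M\oplus Q'$ is stably free of rank $r+d-1>d$, hence free.
\end{proof}

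\subsection{The criterion for $r+d-1$ generators}\label{subsec:conclusion}

\begin{theorem}\label{thm:main}
Suppose that $M\oplus Q\cong R^{r+d}$.
\begin{itemize}
\item For $d$ even, $M$ is generated by $r+d-1$ elements if and only if $s_d(M)=0$.
\item For $d$ odd, $M$ is generated by $r+d-1$ elements if and only if $e(Q)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, we must show that each vanishing condition is equivalent to \eqref{eq:frame}.

Let $d$ be even. The Whitney formula gives $s_d(M)=c_d(Q)$. If \eqref{eq:frame} holds, then $c_d(Q)=c_d(Q')=0$. If $c_d(Q)=0$, then the primary obstruction to lifting $Q\oplus R$ to $\BGL_{d-1}$ vanishes by Proposition~\ref{prop:even}. The others lie in degrees greater than $d$, so a lift exists and \eqref{eq:frame} holds.

Let $d$ be odd. If \eqref{eq:frame} holds, then $e(Q)=0$ by Proposition~\ref{prop:odd}. If $e(Q)=0$, then $Q$ itself lifts to $\BGL_{d-1}$, since the remaining obstructions again lie in degrees greater than $d$. So $Q\cong Q'\oplus R$, and \eqref{eq:frame} holds.
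\end{proof}

Together with the first assertion of Lemma~\ref{lem:reduction}, this proves Theorem~\ref{thm:A}.

\end{document}
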